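\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\Kum{\mathrm{Kum}}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\BigCone{Big}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\SO{SO}

\begin{document}

\title{The arithmetic of Weyl and Zariski chambers\\ on K3 surfaces and hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer and Funke showed that the Zariski chambers and the simple Weyl chambers of a K3 surface coincide unless two $(-2)$-curves have intersection number one. We determine the surfaces on which such curves exist. First, we prove a local-global principle that reduces the question to a single system of congruences, in every Picard number and every characteristic. Secondly, we show that the chambers can coincide only up to Picard number $12$, the sole exceptions being the supersingular surfaces of Artin invariant $10$ in characteristic $p\equiv1\bmod 3$. The bound is sharp, and we obtain the corresponding criteria and sharp bounds for all known types of hyperk\"ahler manifolds. Finally, we prove that the two decompositions are always homeomorphic.
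\end{abstract}

\section*{Introduction}

In this note we classify the K3 surfaces, and the hyperk\"ahler manifolds of the known deformation types, on which two natural decompositions of the big cone agree.

Let $X$ be a smooth projective surface. A \emph{Zariski chamber} consists of the big classes whose Zariski decompositions have negative parts with a given support. By work of Bauer, K\"uronya and Szemberg \cite{BKS}, these chambers govern volumes and stable base loci. A \emph{simple Weyl chamber} is a connected component of what remains of $\BigCone(X)$ when the hyperplanes orthogonal to the negative curves are removed. We say that \emph{the decompositions coincide} if the simple Weyl chambers are the interiors of the Zariski chambers, and that they \emph{differ} otherwise.

Bauer and Funke \cite[Theorem~1]{BF} proved that on a K3 surface the decompositions differ exactly when there are $(-2)$-curves $C_1,C_2$ with $C_1\cdot C_2=1$, and they showed that both cases occur in Picard number three. The criterion was extended to all surfaces by Rams and Szemberg \cite{RS}, refined by Hanumanthu and Ray \cite{HR}, and carried over to hyperk\"ahler manifolds by Denisi \cite{Den}. In each version it is a condition on all pairs of negative curves or divisors, of which there are often infinitely many, and it leaves open which varieties satisfy it. For Enriques surfaces it was translated in \cite{RS} into a condition on elliptic fibrations, and an example given there shows that this translation fails for K3 surfaces. Our first result replaces the criterion by a finite one.

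\begin{introtheorem}\label{thm-1}
Let $X$ be a projective K3 surface of Picard number $\rho$ over an algebraically closed field, and let $d=|\det\NS(X)|$. The following are equivalent.
\begin{itemize}
\item[(i)] The decompositions differ.
\item[(ii)] One has $\rho\ge3$, and there are $x,y\in\NS(X)$ with
$$x^2\equiv y^2\equiv-2,\qquad x\cdot y\equiv1\pmod{36d}\,.$$
\end{itemize}
\end{introtheorem}

So the answer depends only on the genus of $\NS(X)$. Lemma~\ref{lem-obstruction} says in closed form when the congruences are solvable. For $\rho\ge5$ the passage from local to global solutions is classical. For $\rho=3$ and $\rho=4$ we are dealing with representations of quadratic forms in codimension one and two, where the integral Hasse principle fails in general (see \cite{CX}), and the point is that it holds here.

The criterion allows us to find the exact range of Picard numbers.

\begin{introtheorem}\label{thm-2}
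Let $X$ be as in Theorem~\ref{thm-1}.
\begin{itemize}
\item[(i)] If $\rho\ge13$, then the decompositions coincide if and only if the characteristic is a prime $p\equiv1\bmod3$ and $X$ is supersingular of Artin invariant $10$.
\item[(ii)] If $\rho=12$ and the ground field is $\C$, then they coincide if and only if the quadratic form $t^2/2$ on the transcendental lattice is divisible by a prime $p\equiv2\bmod3$ or takes none of the values $1,3,4,7$ modulo $9$.
\end{itemize}
Over $\C$, coinciding decompositions occur precisely for $1\le\rho\le12$, and differing decompositions precisely for $3\le\rho\le20$.
\end{introtheorem}

On a hyperk\"ahler manifold one defines both decompositions by means of prime divisors and the Beauville--Bogomolov form \cite{Den}. Here the optimal bound turns out to depend on the arithmetic of the dimension.

\begin{introtheorem}\label{thm-3}
For projective hyperk\"ahler manifolds of the known deformation types, coincidence of the decompositions is decided by the congruences in Theorem~\ref{thm-congruences}. The Picard numbers that occur are exactly the following.
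\begin{center}\rm
\begin{tabular}{l|c|c}
type & coinciding & differing\\ \hline
$K3^{[n]}$, $n-1=a^2+ab+b^2$ with $a,b$ coprime & $1,\dots,12$ & $3,\dots,21$\\
$K3^{[n]}$, all other $n\ge2$ & $1,\dots,13$ & $3,\dots,21$\\
OG10 & $1,\dots,12$ & $3,\dots,22$\\
OG6 & $1,\dots,6$ & $3,\dots,6$\\
$\Kum_2$ & $1,\dots,5$ & $3,4,5$\\
$\Kum_n$, $n\ge3$ & $1,\dots,5$ & none
\end{tabular}
\end{center}
\end{introtheorem}

Even when the decompositions differ, their chambers correspond bijectively (see \cite[Theorem~3]{BF} and \cite{HR}): both kinds are indexed by the sets $\cS$ of prime divisors with negative definite intersection matrix. Our last result says that the bijection is induced by a homeomorphism. In this topological form, coincidence holds without any hypothesis.

\begin{introtheorem}\label{thm-4}
Let $X$ be any smooth projective surface or any projective hyperk\"ahler manifold. There is a homeomorphism of $\BigCone(X)$ onto itself that fixes the classes with zero negative part and maps the interior of each Zariski chamber $Z_\cS$ onto the simple Weyl chamber $W_\cS$.
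\end{introtheorem}

Theorem~\ref{thm-4} is proved in Sect.~\ref{sect-chambers}, the congruence criteria in Sect.~\ref{sect-local}, and the bounds in Sect.~\ref{sect-bounds}. The examples showing sharpness, which we construct over $\C$ only, are in Sect.~\ref{sect-examples}.

\section{Chambers and cells}\label{sect-chambers}

\paragraph{Zariski decompositions.}
In this section $X$ is a smooth projective surface over an algebraically closed field or a complex projective hyperk\"ahler (that is, irreducible holomorphic symplectic) manifold. In the second case products are taken in the Beauville--Bogomolov form, and \emph{nef} will mean non-negative on all prime divisors. Let $\cR$ be the set of prime divisors of negative square. A finite subset of $\cR$, possibly empty, is \emph{negative definite} if its intersection matrix is. We use the following standard facts (see \cite{BKS,Bou,Den} and \cite[Lemma~A.1]{BF}).
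\begin{itemize}
\item[(F1)] The form on $\NS_\R(X)$ has signature $(1,\rho-1)$. Distinct prime divisors have non-negative product, and ample classes are positive on prime divisors. If $P^2>0$, then the prime divisors orthogonal to $P$ form a negative definite set.
\item[(F2)] A big class $D$ is uniquely a sum $P_D+N_D$, where $P_D$ is nef, $N_D$ is effective, and the components of $N_D$ form a negative definite set orthogonal to $P_D$. The class $P_D$ is big, $P_D^2>0$, and $N_D\le E$ whenever $E$ is effective and $D-E$ is nef.
\item[(F3)] If $\cT$ is negative definite and $v$ is a linear combination of its elements with $v\cdot C\le0$ for all $C\in\cT$, then $v$ is effective.
\end{itemize}

\paragraph{Cells.}
For $C\in\cR$ and $D$ big, put
$$w_C(D)=D\cdot C\qquad\text{and}\qquad z_C(D)=P_D\cdot C-\mult_CN_D\,.$$
Let $\cT$ be negative definite and $\cS\subset\cT$. The \emph{cell} $W(\cS,\cT)$ is the set of big classes at which $w_C$ is negative for $C\in\cS$, zero for $C\in\cT\setminus\cS$, and positive for $C\in\cR\setminus\cT$. The cell $Z(\cS,\cT)$ is defined in the same way using $z_C$. For a cell $\Delta$, the \emph{closed cell} $\overline\Delta\subset\BigCone(X)$ is obtained by making the strict inequalities weak, and $\partial\Delta=\overline\Delta\setminus\Delta$.

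If $w_C(D)\le0$ or $z_C(D)\le0$, then $P_D\cdot C=0$. By (F1), each of the two families of cells is therefore a partition of $\BigCone(X)$. These partitions are locally finite, and so are the families of closed cells. Indeed, all classes $D$ near a given big class are of the form $H+E$ with $H$ ample and $E$ a fixed effective divisor. Then $P_D=H+(E-N_D)$, so that $w_C(D)$ and $z_C(D)$ are positive unless $C$ is a component of $E$.

Let $\Delta$ be one of the two cells belonging to $(\cS,\cT)$, and let $\pi$ be the orthogonal projection onto $\cT^\perp$. By (F3), $\pi$ adds an effective divisor supported on $\cT$ to each ample class and to each prime divisor not in $\cT$. Hence the open convex cone
$$\Omega=\pi^{-1}(\BigCone(X))$$
contains $\BigCone(X)$. Moreover, for $H$ ample, the class $h=\pi(H)$ is big and positive on $\cR\setminus\cT$. Write $D=\pi(D)+\sum_{C\in\cT}a_C(D)C$. We define linear forms $\lambda_C$ by $\lambda_C(D)=D\cdot C$ if $\Delta=W(\cS,\cT)$, and by
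$$\lambda_C(D)=-a_C(D)\quad(C\in\cT),\qquad \lambda_C(D)=\pi(D)\cdot C\quad(C\notin\cT)$$
if $\Delta=Z(\cS,\cT)$. Let $v$ be the element of the span of $\cT$ with $\lambda_C(v)=-1$ on $\cS$ and $\lambda_C(v)=0$ on $\cT\setminus\cS$. It is effective, so $\lambda_C(v)\ge0$ for $C\notin\cT$.

\begin{lemma}\label{lem-cells}
One has
$$\Delta=\{D\in\Omega\mid \lambda_C(D)<0\text{ on }\cS,\ \ \lambda_C(D)=0\text{ on }\cT\setminus\cS,\ \ \lambda_C(D)>0\text{ on }\cR\setminus\cT\}\,,$$
and $\overline\Delta$ is given in $\Omega$ by the corresponding weak inequalities. The cell $\Delta$ is non-empty, convex, and open in the subspace $V$ defined by $\lambda_C=0$ for $C\in\cT\setminus\cS$.
\end{lemma}

\begin{proof}
If $D\in\Omega$ satisfies the weak inequalities, then $D-\pi(D)$ is effective, and so $D$ is big. This proves the description in the Weyl case. In the Zariski case $\pi(D)$ is in addition nef, so that $P_D=\pi(D)$ and $z_C(D)=\lambda_C(D)$ for all $C$. Conversely, if $D\in\overline\Delta$, then $P_D\in\cT^\perp$ and $N_D$ is supported on $\cT$, which gives the same equalities. Finally, $h+v\in\Delta$, and $\Delta$ is open in $V$ because near the big classes $D$ and $\pi(D)$ all but finitely many $w_C$ are positive.
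\end{proof}

It follows that the cells $W(\cS,\cS)$ are the simple Weyl chambers $W_\cS$. The Zariski chamber $Z_\cS$ lies between $Z(\cS,\cS)$ and its closed cell, so its interior is $Z(\cS,\cS)$.

\paragraph{Comparing the two partitions.}
We need the known criterion in arbitrary characteristic, and so we include its short proof.

\begin{proposition}[\cite{BF,RS,Den}]\label{prop-known}
The decompositions coincide if and only if every negative definite set consists of pairwise orthogonal divisors.
\end{proposition}

\begin{proof}
Assume the condition. If $P_D\cdot C=0$, then $w_C(D)=(\mult_CN_D)\,C^2$, and otherwise $w_C(D)$ and $z_C(D)$ are both positive. So $w_C$ and $z_C$ have the same sign everywhere. Conversely, if $\cT=\{C_1,C_2\}$ is negative definite and $C_1\cdot C_2>0$, then the class $h+(C_1\cdot C_2)C_1-(C_1^2)C_2$ lies both in $Z(\cT,\cT)$ and on $C_1^\perp$.
\end{proof}

\begin{lemma}\label{lem-product}
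If $\cS\ne\varnothing$, then there is a homeomorphism $\partial\Delta\times[0,\infty)\to\overline\Delta$ that sends $(D,0)$ to $D$.
\end{lemma}

\begin{proof}
The function $\mu(D)=\sup\{s\mid\pi(D)-sh\text{ is big}\}$ on $\Omega$ is positive, finite and concave, hence continuous. Put
$$\varphi_t(D)=D+tv+(e^t-1)\,\mu(D)\,h\qquad(t\in\R)\,.$$
Then $\varphi_t(D)\in\Omega$ and $\mu(\varphi_t(D))=e^t\mu(D)$, so $\varphi$ is a continuous flow on $\Omega$. Along its orbits $\lambda_C$ decreases with unit speed for $C\in\cS$, is constant for $C\in\cT\setminus\cS$, and increases strictly for $C\notin\cT$. Thus for $D\in\overline\Delta$ we have $\varphi_t(D)\in\Delta$ if $t>0$, and $\varphi_t(D)\notin\overline\Delta$ if $t\ll0$.

As $\overline\Delta$ is closed in $\Omega$ and $\Delta$ is open in $V$, there is a unique $\tau(D)\ge0$ with $\varphi_{-\tau(D)}(D)\in\partial\Delta$. The conditions $\tau(D)>c$ and $\tau(D)<c$ mean $\varphi_{-c}(D)\in\Delta$ and $\varphi_{-c}(D)\notin\overline\Delta$ respectively. Both are open, so $\tau$ is continuous. Hence $(D,t)\mapsto\varphi_t(D)$ is the required homeomorphism.
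\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-4}]
Let $Z^k$ and $W^k$ be the unions of the cells of either kind with $|\cT\setminus\cS|\ge k$. They are empty for $k\ge\rho$. By descending induction we construct a homeomorphism $Z^k\to W^k$ that maps each $Z(\cS,\cT)$ onto $W(\cS,\cT)$ and is the identity when $\cS=\varnothing$.

Let $|\cT\setminus\cS|=k$. The boundaries of $Z(\cS,\cT)$ and $W(\cS,\cT)$ are unions of cells of $Z^{k+1}$ and $W^{k+1}$. The same pairs $(\cS',\cT')$ occur in both, since they are selected by the same sign conditions. So we already have a homeomorphism between the two boundaries. If $\cS=\varnothing$, then the two closed cells are equal, all boundary cells have $\cS'=\varnothing$, and we extend by the identity. Otherwise we extend to the closed cells by Lemma~\ref{lem-product}. By local finiteness, the resulting bijection $Z^k\to W^k$ and its inverse are continuous. The case $k=0$ is the theorem.
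\end{proof}

\section{A local-global principle}\label{sect-local}

From now on $X$ is a K3 surface or a hyperk\"ahler manifold of known type. The lattices $A_1,A_2,E_8$ are taken negative definite, $U$ is the hyperbolic plane, and $\Lambda_{K3}=U^3\oplus E_8^2$. On an even lattice $L$ we use the quadratic form
$$q(x)=-x^2/2\,,$$
and we write $L_p=L\otimes\Z_p$.

\paragraph{Roots.}
A \emph{root} on a K3 surface is a class of square $-2$ in $\NS(X)$. On a hyperk\"ahler manifold it is a primitive class in $\NS(X)$ proportional to a stably prime exceptional class in the sense of Markman. Every $C\in\cR$ is a multiple of a root, the reflection in $C$ is an integral isometry that permutes the roots, and every root has a non-zero multiple that is effective. For K3 surfaces this follows from adjunction and Riemann--Roch; for the general case see \cite[Sect.~6]{Mar1}. The next lemma is a standard use of reflections (compare \cite[Sect.~3]{RS}).

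\begin{lemma}\label{lem-roots}
The decompositions differ if and only if there are roots $e,f$ with $e\cdot f\ne0$ that span a negative definite plane.
\end{lemma}

\begin{proof}
Necessity follows from Proposition~\ref{prop-known}. Suppose that $e,f$ exist and that the decompositions coincide. Choose an integral class $P$ in the positive cone that is orthogonal to $e$ and $f$. If $P\cdot C<0$ for some $C\in\cR$, then the reflection in $C$ lowers the degree of $P$ with respect to a fixed ample divisor. After applying finitely many reflections to $P,e,f$ we may therefore assume that $P$ is nef.

The prime divisors $C_1,\dots,C_r$ orthogonal to $P$ are pairwise orthogonal by Proposition~\ref{prop-known}. Every root in $P^\perp$ is a linear combination of them whose non-zero coefficients have the same sign. The reflection in $C_i$ changes the sign of the $i$-th coefficient only, so every such root is proportional to a single $C_i$. Hence $e$ and $f$ are proportional or orthogonal, a contradiction.
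\end{proof}

In the hyperk\"ahler case let $\Lambda=H^2(X,\Z)$, and let $m$ be as in the table below. A primitive class $e\in\NS(X)$ is called \emph{long} if $m\ge2$, $e^2=-2m$ and $e\cdot\Lambda\subset m\Z$. The following is known by work of Markman \cite[Theorems~1.2 and~1.11]{Mar2}, Mongardi and Onorati \cite[Prop.~3.1]{MO}, Mongardi and Rapagnetta \cite[Sect.~6]{MR}, and Yoshioka \cite[Sect.~5]{Yos}, respectively.
\begin{center}\small
\begin{tabular}{l|l|c|p{7.3cm}}
type & $\Lambda$ & $m$ & roots\\ \hline
$K3^{[n]}$ & $\Lambda_{K3}\oplus\langle-2m\rangle$ & $n-1$ & all $(-2)$-classes, and certain long classes (all of them if $n=3$)\\
OG10 & $\Lambda_{K3}\oplus A_2$ & $3$ & all $(-2)$-classes and all long classes\\
OG6 & $U^3\oplus A_1^2$ & $2$ & all $(-2)$-classes $e$ with $e\cdot\Lambda\subset2\Z$, and all long classes\\
$\Kum_n$ & $U^3\oplus\langle-2m\rangle$ & $n+1$ & certain long classes (all of them if $n=2$)
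\end{tabular}
\end{center}
A pair of classes $x,y$ with $x^2=y^2=-2$ will be called \emph{critical} if it satisfies one of the following conditions that applies to $X$:
\begin{center}
\begin{tabular}{lll}
(A) & $x\cdot y=1$ & for K3, $K3^{[n]}$ and OG10,\\
(B) & $x\cdot y=0$ and $(x-y)\cdot\Lambda\subset2\Z$ & for $K3^{[3]}$,\\
(C) & $x\cdot y=1$ and $(x-y)\cdot\Lambda\subset3\Z$ & for $\Kum_2$,\\
(D) & $x\cdot y=0$ and $x\cdot\Lambda,\ y\cdot\Lambda\subset2\Z$ & for OG6.
\end{tabular}
\end{center}
Thus there are two kinds of critical pairs for $K3^{[3]}$, and none for $\Kum_n$ with $n\ge3$.

\begin{proposition}\label{prop-critical}
The decompositions differ if and only if $\NS(X)$ contains a critical pair.
\end{proposition}

\begin{proof}
A critical pair provides roots as in Lemma~\ref{lem-roots}: take $x,y$ in case (A), take $x,x-y$ in cases (B) and (D), and take $x-y,x+2y$ in case (C).

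Conversely, let $e,f$ be as in that lemma, with $e\cdot f>0$. If both have square $-2$, then $e\cdot f=1$. This excludes the types OG6 and $\Kum_n$, and (A) holds.

If $e^2=-2$ and $f$ is long, then $m$ divides $e\cdot f$ and $(e\cdot f)^2<4m$. So $e\cdot f=m\le3$. The $(-2)$-classes $e$ and $e+f$ have product $m-2$. They satisfy (A) if $m=3$, and (B) or (D), according to the type, if $m=2$.

If both are long, then $e\cdot f=m$. For OG6, the class $e+f$ would then be long as well. But a long class has the form $2u+a\delta_1+b\delta_2$, where $u\in U^3$ and $\delta_1,\delta_2$ is the standard basis of $A_1^2$, and its square being $-4$ forces $a$ and $b$ to be odd. So OG6 does not occur. For the other types $\Lambda^*/\Lambda$ is cyclic, and $e/m$ and $f/m$ both have order $m$ in it. Hence $x=(e+bf)/m$ lies in $\Lambda$, and so in $\NS(X)$, for some integer $b$. Now $m$ divides $x\cdot e=b-2$ and $x\cdot f=1-2b$. Therefore $m=3$, and we can take $b=2$. The classes $x=(e+2f)/3$ and $y=(e-f)/3$ have square $-2$, product $1$ and difference $f$, so they form a critical pair.
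\end{proof}

\paragraph{From local to global solutions.}
For $\varepsilon\in\{0,1\}$ let $R$ be the lattice with basis $x,y$ such that $x^2=y^2=-2$ and $x\cdot y=\varepsilon$. Thus $R=A_1^2$ or $R=A_2$. Put $\ell=2$ in the first case and $\ell=3$ in the second. We follow the spinor genus method of Eichler and Kneser. What makes it succeed in all ranks is that $q$ fails to represent all units on $R_p$ only for $p=\ell$, where a sign makes up for the failure.

\begin{proposition}\label{prop-hasse}
Let $L$ be an even lattice of signature $(1,\rho-1)$ with $\rho\ge3$. Suppose that for every prime $p$ a sublattice $M^{(p)}\subset L_p$ isometric to $R_p$ is given. Then $L$ has a sublattice $M\cong R$ such that for $p=2,3$ there is an isometry $\gamma_p:M_p\to M^{(p)}$ with $\gamma_p(u)\equiv u\bmod 6L_p$ for all $u$.
\end{proposition}

\begin{proof}
Let $V=L\otimes\Q$ and $V_p=V\otimes\Q_p$, and let $\theta$ denote the spinor norm. On the product of the reflections in $u$ and $u'$ it takes the value $q(u)q(u')$ modulo squares. Since $V$ is indefinite of dimension at least three, the following holds \cite[101:8 and 104:4]{OM}.
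\begin{itemize}
\item[(a)] The map $\theta:\SO(V)\to\Q^*/\Q^{*2}$ is surjective.
\item[(b)] (Strong approximation.) Given a finite set $\Sigma$ of primes and elements $\tau_p\in\SO(V_p)$ of spinor norm $1$ for $p\in\Sigma$, there is a $\tau\in\SO(V)$ that is arbitrarily close to $\tau_p$ for $p\in\Sigma$ and preserves $L_p$ for $p\notin\Sigma$.
\end{itemize}
The space $R\otimes\Q$ embeds into $V$ over $\R$ and over every $\Q_p$. By the Hasse--Minkowski theorem we may thus regard $R$ as a subgroup of $V$. For almost all $p\ge5$ we have $R\subset L_p$; for these we replace $M^{(p)}$ by $R_p$ and put $\sigma_p=1$. For the remaining primes, Witt's theorem gives an isometry $\sigma_p$ of $V_p$ with $\sigma_p(R_p)=M^{(p)}$. Composing if necessary with the reflection in a vector orthogonal to $R$, we obtain $\sigma_p\in\SO(V_p)$.

Let $G_p\subset\SO(V_p)$ be the stabilizer of $M^{(p)}$. The reflection in a vector $u\in M^{(p)}$ with $q(u)\in\Z_p^*$ preserves $M^{(p)}$, and $q$ takes the value $1$ on $M^{(p)}$. So $\theta(G_p)$ contains every unit represented by $a^2-\varepsilon ab+b^2$ over $\Z_p$. For $p\ne\ell$ these are all units. For $p=\ell$ they are the units congruent to $1$ modulo $4$ or modulo $3$ respectively, and every unit is of this kind up to sign.

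Let $c_0$ be the product of the finitely many primes $p$ at which $\theta(\sigma_p)$ has odd valuation. By the previous paragraph, one of the numbers $c=\pm c_0$ satisfies
$$c\cdot\theta(\sigma_p)\in\theta(G_p)\qquad\text{for all }p\,.$$
Choose $g_p\in G_p$ with $\theta(g_p)=c\,\theta(\sigma_p)$, and by (a) choose $\sigma\in\SO(V)$ with $\theta(\sigma)=c$. Put $M'=\sigma(R)$. Then $\tau_p=g_p\sigma_p\sigma^{-1}$ has spinor norm $1$ and maps $M'_p$ onto $M^{(p)}$.

Let $\Sigma$ consist of $2$, $3$ and the primes with $M'\not\subset L_p$. Take $\tau$ as in (b), so close to the $\tau_p$ that $(\tau-\tau_p)(M')\subset6L_p$ for $p\in\Sigma$. Then $M=\tau(M')$ lies in every $L_p$, hence in $L$, and $\gamma_p=\tau_p\tau^{-1}$ has the required property.
\end{proof}

The following statement contains Theorem~\ref{thm-1}.

\begin{theorem}\label{thm-congruences}
Let $X$ be a projective K3 surface or a projective hyperk\"ahler manifold of known type, and let $d=|\det\NS(X)|$. The decompositions differ if and only if $\rho\ge3$ and there are $x,y\in\NS(X)$ that satisfy the conditions for a critical pair with the equations for $x^2$, $y^2$ and $x\cdot y$ read as congruences. The modulus is $36d$ in cases {\rm(A)} and {\rm(C)}, and $144d$ in cases {\rm(B)} and {\rm(D)}.
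\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop-critical} and the index theorem. Conversely, let $x,y\in L=\NS(X)$ solve the congruences, with $x\cdot y\equiv\varepsilon$. For $p\mid6d$ let $M^{(p)}=\Z_px+\Z_py$. We claim that $M^{(p)}\cong R_p$. If $p=2$ and $\varepsilon=1$, then both lattices are even and unimodular with the same form $q$ modulo $2$, and Hensel's lemma applies. Otherwise $x$ and $y'=y-\frac{x\cdot y}{x^2}x$ are an orthogonal basis of $M^{(p)}$. The numbers $q(x)$ and $q(y')/(1-\varepsilon/4)$ are congruent to $1$ modulo $p$, and modulo $8$ if $p=2$. So they are squares of units, and the claim follows. For $p\nmid6d$, the lattice $L_p$ is unimodular of rank at least three, and so it contains a copy $M^{(p)}$ of the unimodular lattice $R_p$.

Let $M$ be given by Proposition~\ref{prop-hasse}. The divisibility conditions in (B) and (C) say that $u\cdot\Lambda_\ell\subset\ell\Z_\ell$ for every $u\in M^{(\ell)}$ with $\ell\mid q(u)$. The one in (D) says the same for all $u\in M^{(\ell)}$. These properties pass to $M_\ell$ by means of $\gamma_\ell$. Hence the standard basis of $M$ is a critical pair.
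\end{proof}

\paragraph{The local conditions.}
Call a prime $p$ an \emph{obstruction} for an even lattice $L$ over $\Z$ or $\Z_p$ if $L_p$ does not contain $A_2\otimes\Z_p$. By Proposition~\ref{prop-hasse}, for $\rho\ge3$ there is a pair of type (A) in $\NS(X)$ if and only if $\NS(X)$ has no obstruction.

Write $\bar L=L/pL$, let $I\subset\bar L$ be the subspace of all $u$ with $q(u)=0$ and $u\cdot\bar L=0$, and consider the quadratic space
$$Q_p(L)=\bar L/I$$
over $\F_p$. Its dimension $r_p(L)$ is at least the rank of the intersection matrix modulo $p$.

\begin{lemma}\label{lem-obstruction}
\begin{itemize}
\item[(i)] A prime $p\ne3$ is not an obstruction if and only if $r_p(L)\ge3$ or $Q_p(L)$ is the plane $a^2-ab+b^2$.
\item[(ii)] The prime $3$ is not an obstruction if and only if
\begin{itemize}
\item[$(\alpha)$] $Q_3(L)$ contains the form $ab+c^2$, or
\item[$(\beta)$] $Q_3(L)$ represents $1$, and there is a $z\in L$ with $\bar z\in I$ and $q(z)\equiv3\bmod9$.
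\end{itemize}
\end{itemize}
In particular, no prime with $r_p(L)\ge4$ is an obstruction.
\end{lemma}

\begin{proof}
(i) By Hensel's lemma, the question is whether $Q_p(L)$ contains the non-degenerate plane $a^2-ab+b^2$. If $r_p(L)\ge3$, then $Q_p(L)$ is isotropic and therefore contains a form $ab+\gamma c^2$ with $\gamma\ne0$. For odd $p$ this form contains every non-degenerate plane, since forms over $\F_p$ are classified by dimension and determinant. For $p=2$ take the span of $(1,0,1)$ and $(0,1,1)$.

(ii) The question is whether $L_3$ has orthogonal vectors $x,z$ with $q(x)=1$ and $q(z)=3$. Suppose that it does. Either $\bar z\in I$, which gives $(\beta)$, or $z$ is a non-zero isotropic vector of $x^\perp\subset Q_3(L)$, which gives $(\alpha)$. Conversely, under $(\alpha)$ the form $ab+c^2$ lifts to $L_3$, and we take $x=(0,0,1)$ and $z=(1,3,0)$. Under $(\beta)$ there is an $x\in L_3$ with $q(x)=1$. Projecting $z$ to $x^\perp$ does not change $q(z)$ modulo $9$, and after multiplication by a unit we have $q(z)=3$.

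Finally, if $r_3(L)\ge4$, then $Q_3(L)$ is the sum of $ab$ and a non-degenerate form of dimension at least two, which represents $1$. So $(\alpha)$ holds.
\end{proof}

We recall that there are two non-degenerate planes over $\F_p$, the plane $ab$ and the anisotropic one. The form $a^2-ab+b^2$ is the first for $p\equiv1\bmod3$ and the second for $p\equiv2\bmod3$.

\section{Bounds on the Picard number}\label{sect-bounds}

\paragraph{Orthogonal complements.}
A form over $\F_p$ is \emph{split} if it is a sum of planes $ab$. Two non-degenerate forms are \emph{Witt equivalent} if they become isometric after adding split forms. Since $\Lambda_{K3}\otimes\Z_p\cong U^{11}\otimes\Z_p$, the reduction of $\Lambda_{K3}$ is split for all $p$. The next lemma is a version modulo $p$ of the familiar comparison of the discriminant forms of a lattice and its complement \cite{Nik}.

\begin{lemma}\label{lem-complement}
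Let $\Gamma$ be an even unimodular $\Z_p$-lattice of rank $s$, let $L\subset\Gamma$ be a primitive non-degenerate sublattice of rank $\rho$, and let $K=L^\perp$.
\begin{itemize}
\item[(i)] One has $r_p(L)\ge2\rho-s$, with equality if and only if $q$ vanishes on $\bar K$. In that case $Q_p(L)$ is Witt equivalent to $\bar\Gamma$.
\item[(ii)] Let $p=3$. Then $r_3(L)=2\rho-s+r_3(K)$, and $Q_3(L)\oplus Q_3(K)$ is Witt equivalent to $\bar\Gamma$. A vector $z$ as in $(\beta)$ exists if and only if there is a $t\in K$ with $t\cdot K\subset3\Z_3$ and $q(t)\equiv-3\bmod9$.
\item[(iii)] Suppose that $\bar\Gamma$ is split and $2\rho-s=2$. Then $p$ is an obstruction for $L$ if and only if either $p\equiv2\bmod3$ and $p$ divides $t^2/2$ for all $t\in K$, or $p=3$ and $t^2/2\not\equiv1,3,4,7\bmod9$ for all $t\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
The subspaces $\bar L$ and $\bar K$ of $\bar\Gamma$ are the orthogonal complements of each other, so $J=\bar L\cap\bar K$ is the radical of the bilinear form on either. We have $I\subset J\subset\bar K$ and $\dim\bar K=s-\rho$. Moreover $I=\bar K$ if and only if $q$ vanishes on $\bar K$, and then $Q_p(L)=I^\perp/I$. This proves (i).

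For $p=3$ we have $I=J$ and $J^\perp/J=Q_3(L)\oplus Q_3(K)$. If $z\in L$ and $t\in K$ represent the same element of $J$, then $q(z)+q(t)=q(z-t)\equiv0\bmod9$. This proves (ii).

For $p\ne3$, assertion (iii) follows from (i) and Lemma~\ref{lem-obstruction}(i). For $p=3$, comparing Witt classes and dimensions shows that $Q_3(L)$ is the sum of $ab$ and $-Q_3(K)$. So $Q_3(L)$ represents $1$, and by Witt cancellation $(\alpha)$ holds if and only if $t^2/2\equiv1\bmod3$ for some $t\in K$. If there is no such $t$, then $r_3(K)\le1$, so that $3\mid q(t)$ implies $t\cdot K\subset3\Z_3$. By (ii), condition $(\beta)$ then holds if and only if $t^2/2\equiv3\bmod9$ for some $t\in K$.
\end{proof}

\paragraph{K3 surfaces.}
We can now prove the first part of Theorem~\ref{thm-2}. For large $p$, the supersingular case can also be extracted from Shimada's study of rational double points \cite{Shi}.

\begin{proof}[Proof of Theorem~\ref{thm-2}, (i) and (ii)]
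Let $L=\NS(X)$. The decompositions coincide if and only if $L$ has an obstruction. So (ii) is Lemma~\ref{lem-complement}(iii) for $\Gamma=H^2(X,\Z_p)$.

Let $\rho\ge13$. If $p$ is not the characteristic, then by the Kummer sequence $L_p$ is primitive in $H^2_{\text{\'et}}(X,\Z_p(1))$, which is unimodular of rank $22$. Hence $r_p(L)\ge2\rho-22\ge4$, and $p$ is not an obstruction.

Let now $p$ be the characteristic, and $k$ the ground field. If $X$ has finite height, then the Chern class map embeds $L\otimes k$ into the $20$-dimensional space $H^1(X,\Omega^1_X)$, on which the cup product is non-degenerate \cite[Prop.~10.3]{GK}. So $r_p(L)\ge2\rho-20>4$. If the height is infinite, then $\rho=22$ (see \cite{Art} and \cite[Sect.~3]{LM}). In this case $\det L=-p^{2\sigma}$, where $\sigma\le10$ is the Artin invariant, and
$$L_p=L^0\oplus L^1(p)$$
with $L^0$ and $L^1$ even and unimodular of ranks $22-2\sigma$ and $2\sigma$ \cite{Art,RuSh}. Here $L^1(p)$ is $L^1$ with the form multiplied by $p$. For $\sigma\le9$ we get $r_p(L)\ge4$.

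Let $\sigma=10$. If $p=3$, then $q$ represents $1$ on both $L^0$ and $L^1$, so $(\beta)$ holds. If $p\ne3$, we must identify the plane $Q_p(L)=\bar L^0$. Milgram's formula \cite[Appendix~4]{MH} gives
$$\sum_{u\in L^*/L}e^{\pi i u^2}=p^{10}\,e^{2\pi i(1-21)/8}=-p^{10}\,.$$
The left-hand side is a Gauss sum of the form $\bar L^1$, and it would equal $+p^{10}$ if that form were split. On the other hand $L^0\oplus L^1$ has rank $22$ and determinant $-1$, so its reduction is split. Hence $\bar L^0$ is the anisotropic plane. By Lemma~\ref{lem-obstruction}(i), $p$ is an obstruction exactly when $p\equiv1\bmod3$.
\end{proof}

\paragraph{Hyperk\"ahler manifolds.}
It is classical that a positive integer $m$ has the form $a^2+ab+b^2$ with coprime $a,b$ if and only if
\begin{equation}\label{eq-m}
9\nmid m\quad\text{and}\quad m\text{ has no prime factor }p\equiv2\bmod3\,.\tag{$*$}
\end{equation}
Such a number satisfies $m\equiv1\bmod3$ or $m\equiv3\bmod9$.

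\begin{proposition}\label{prop-bounds}
The decompositions differ in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is of type $K3^{[n]}$ and $\rho\ge14$;
\item[(ii)] $X$ is of type $K3^{[n]}$, $\rho=13$, and $m=n-1$ satisfies \eqref{eq-m};
\item[(iii)] $X$ is of type OG10 and $\rho\ge13$.
\end{itemize}
\end{proposition}

\begin{proof}
We show that $\NS(X)$ has no obstruction. For type $K3^{[n]}$, the lattice $\Lambda$ is the complement in $\Lambda_{K3}\oplus U$ of a primitive vector $t\in U$ with $t^2/2=m$. We apply Lemma~\ref{lem-complement} with $s=24$. In case (i) it gives $r_p\ge4$ for all $p$. In case (ii), the vector $t\in K$ rules out both alternatives of Lemma~\ref{lem-complement}(iii).

In case (iii) it suffices to treat a primitive non-degenerate sublattice $L\subset\NS(X)$ of rank $13$. For $p\ne3$ take $\Gamma=\Lambda_p$, which has rank $24$. Either $r_p(L)\ge3$, or $Q_p(L)$ is a plane that is Witt equivalent, and hence isometric, to $a^2-ab+b^2$. So $p$ is not an obstruction.

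For $p=3$ we have $A_2\otimes\Z_3\cong(A_1\oplus\langle-6\rangle)\otimes\Z_3$. Thus $\Lambda_3$ is the complement of a vector $t$ with $q(t)=-3$ in $\Gamma=(\Lambda_{K3}\oplus A_1\oplus U)\otimes\Z_3$. This lattice is unimodular of rank $25$, and its reduction is Witt equivalent to $c^2$. By Lemma~\ref{lem-complement}(ii), $Q_3(L)$ is the sum of $c^2$ and $-Q_3(K)$. If $t\cdot K\subset3\Z_3$, then $(\beta)$ holds. Otherwise $t$ is a non-zero isotropic vector of $Q_3(K)$. Then $Q_3(K)$ contains $ab$, and $(\alpha)$ holds.
\end{proof}

Recall that $\rho\le b_2(X)-2$ over $\C$. By Theorem~\ref{thm-congruences}, the decompositions coincide if $\rho\le2$ or if $X$ is of type $\Kum_n$ with $n\ge3$. So we have excluded all Picard numbers that are not listed in Theorems~\ref{thm-2} and~\ref{thm-3}.

\section{Examples}\label{sect-examples}

We complete the proofs of Theorems~\ref{thm-2} and~\ref{thm-3} by showing that all listed values occur. We work over $\C$ and put $\Lambda=\Lambda_{K3}$ in the case of K3 surfaces. By the surjectivity of the period map and the projectivity criterion \cite{Huy}, every primitive sublattice $L\subset\Lambda$ of signature $(1,\rho-1)$ is the N\'eron--Severi lattice of a projective manifold of the given type. In view of Proposition~\ref{prop-critical}, we need such sublattices with and without critical pairs.

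\paragraph{Differing decompositions.}
Except for $\Kum_n$ with $n\ge3$, the lattice $\Lambda$ contains a critical pair. For (A) take adjacent simple roots of $E_8$, and for (D) take the basis of $A_1^2$. For (C) take $x=e-f$ and $y=e+2f+\delta$, where $e,f$ is the standard basis of $U$ and $\delta$ generates $\langle-6\rangle$. As $\Lambda$ has signature $(3,b_2-3)$, the pair lies in a primitive sublattice of signature $(1,\rho-1)$ for each $\rho$ with $3\le\rho\le b_2-2$.

\paragraph{Coinciding decompositions up to Picard number 12.}
The case $\rho=1$ is trivial. Embedding $E_8(2)$ diagonally into $E_8^2$ and $\langle-4\rangle$ primitively into $U$, we obtain a primitive sublattice
$$U\oplus E_8(2)\oplus\langle-4\rangle^2\subset\Lambda_{K3}\,.$$
For $2\le\rho\le12$ let $L$ be the sum of $U$ and a primitive sublattice of rank $\rho-2$ of $E_8(2)\oplus\langle-4\rangle^2$. Then $Q_2(L)$ is the plane $ab$, so $2$ is an obstruction. Note that the corresponding K3 surfaces do contain $(-2)$-curves.

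The same lattices serve for the types $K3^{[n]}$ and OG10. There is no pair of type (B), because the primitive vector $x-y$ would lie in the unimodular lattice $\Lambda_{K3}$.

For $\Kum_2$ and OG6, put $\ell=3$ and $\ell=2$ respectively. For every $\rho\le b_2-2$, Lemma~\ref{lem-lift} provides a lattice $L$ whose image in $\Lambda/\ell\Lambda$ lies in the image of $U^3$. No primitive vector $u\in L$ then satisfies $u\cdot\Lambda\subset\ell\Z$, so there is no critical pair. For $\Kum_n$ with $n\ge3$, any $L$ will do.

\paragraph{Coinciding decompositions in Picard number 13.}
One case remains.

\begin{proposition}
If $m=n-1$ does not satisfy \eqref{eq-m}, then there is a projective manifold of type $K3^{[n]}$ with $\rho=13$ on which the decompositions coincide.
\end{proposition}

\begin{proof}
If $m=2$ or $9\mid m$, let $p=3$. Otherwise let $p\equiv2\bmod3$ be a prime factor of $m$. In $\Lambda_p\cong(U^{11}\oplus\langle-2m\rangle)\otimes\Z_p$ consider the following $13$ vectors: a basis of the first copy of $U$, a generator of $\langle-2m\rangle$, and one isotropic basis vector from each of the other ten copies of $U$. By Lemma~\ref{lem-lift} there is a primitive $L\subset\Lambda$ of signature $(1,12)$ whose image in $\Lambda/p^2\Lambda$ is spanned by these vectors. In suitable coordinates $(a,b,c,\dots)$ on $L_p$ we then have
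$$q\equiv ab+mc^2\pmod{p^2}\,.$$
If $p\ne3$, then $Q_p(L)$ is $ab$, and $p$ is an obstruction. If $p=3$, then $Q_3(L)$ is $ab$ or $ab+2c^2$, so $(\alpha)$ fails. Every $z$ with $\bar z\in I$ has $q(z)\equiv0\bmod9$, so $(\beta)$ fails as well. Hence $L$ has no pair of type (A).

If $m=2$, we must also exclude type (B). Using the Chinese remainder theorem, we apply Lemma~\ref{lem-lift} with modulus $18$ and require in addition that the image of $L$ in $\Lambda/2\Lambda$ lie in the image of $\Lambda_{K3}$. Then no primitive $u\in L$ satisfies $u\cdot\Lambda\subset2\Z$.
\end{proof}

\section*{Appendix}
\renewcommand\thesection{A}
\setcounter{theorem}{0}

The examples use the elementary fact that the signature of a primitive sublattice places no restriction on its reduction modulo an integer.

\begin{lemma}\label{lem-lift}
Let $\Lambda$ be a lattice of signature $(3,s-3)$, let $1\le\rho\le s-2$, and let $k\ge2$. If $u_1,\dots,u_\rho\in\Lambda$ are linearly independent modulo every prime factor of $k$, then there is a primitive sublattice $L\subset\Lambda$ of signature $(1,\rho-1)$ whose image in $\Lambda/k\Lambda$ is spanned by the $u_i$.
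\end{lemma}

\begin{proof}
Choose $w_1,\dots,w_\rho\in\Lambda$ spanning a subspace of signature $(1,\rho-1)$, and let $L'$ be generated by the vectors $u_i+jkw_i$ for a large integer $j$. Their Gram matrix, divided by $(jk)^2$, tends to that of the $w_i$. So $L'$ has signature $(1,\rho-1)$. Let $L=\Lambda\cap(L'\otimes\Q)$. The generators of $L'$ are independent modulo each prime factor of $k$, so the index $[L:L']$ is prime to $k$. Hence $L$ and $L'$ have the same image in $\Lambda/k\Lambda$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Art} Artin, M.: Supersingular K3 surfaces. Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 543--567.

\bibitem{BF} Bauer, Th., Funke, M.: Weyl and Zariski chambers on K3 surfaces. Forum Math. 24 (2012), 609--625.

\bibitem{BKS} Bauer, Th., K\"uronya, A., Szemberg, T.: Zariski chambers, volumes, and stable base loci. J. Reine Angew. Math. 576 (2004), 209--233.

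\bibitem{Bou} Boucksom, S.: Divisorial Zariski decompositions on compact complex manifolds. Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 45--76.

\bibitem{CX} Colliot-Th\'el\`ene, J.-L., Xu, F.: Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms. Compos. Math. 145 (2009), 309--363.

\bibitem{Den} Denisi, F.\,A.: Boucksom--Zariski and Weyl chambers on irreducible holomorphic symplectic manifolds. arXiv:2106.03678.

\bibitem{GK} van der Geer, G., Katsura, T.: On a stratification of the moduli of K3 surfaces. J. Eur. Math. Soc. 2 (2000), 259--290.

\bibitem{HR} Hanumanthu, K., Ray, N.: Weyl and Zariski chambers on projective surfaces. Forum Math. 32 (2020); arXiv:1910.05038.

\bibitem{Huy} Huybrechts, D.: Compact hyperk\"ahler manifolds: basic results. Invent. Math. 135 (1999), 63--113; Erratum, 152 (2003), 209--212.

\bibitem{LM} Lieblich, M., Maulik, D.: A note on the cone conjecture for K3 surfaces in positive characteristic. Math. Res. Lett. 25 (2018); arXiv:1102.3377.

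\bibitem{Mar1} Markman, E.: A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In: Complex and Differential Geometry, Springer Proc. Math. 8 (2011), 257--322.

\bibitem{Mar2} Markman, E.: Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections. Kyoto J. Math. 53 (2013); arXiv:0912.4981.

\bibitem{MH} Milnor, J., Husemoller, D.: Symmetric bilinear forms. Springer, 1973.

\bibitem{MO} Mongardi, G., Onorati, C.: Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type. Math. Z. 300 (2022); arXiv:2010.12511.

\bibitem{MR} Mongardi, G., Rapagnetta, A.: Monodromy and birational geometry of O'Grady's sixfolds. J. Math. Pures Appl. 146 (2021); arXiv:1909.07173.

\bibitem{Nik} Nikulin, V.\,V.: Integral symmetric bilinear forms and some of their applications. Math. USSR Izv. 14 (1980), 103--167.

\bibitem{OM} O'Meara, O.\,T.: Introduction to quadratic forms. Springer, 1963.

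\bibitem{RS} Rams, S., Szemberg, T.: When are Zariski chambers numerically determined? Forum Math. 28 (2016); arXiv:1411.4178.

\bibitem{RuSh} Rudakov, A.\,N., Shafarevich, I.\,R.: Surfaces of type K3 over fields of finite characteristic. J. Soviet Math. 22 (1983), 1476--1533.

\bibitem{Shi} Shimada, I.: On normal K3 surfaces. Michigan Math. J. 55 (2007); arXiv:math/0607450.

\bibitem{Yos} Yoshioka, K.: Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface. Adv. Stud. Pure Math. 69 (2016); arXiv:1206.4838.

\end{thebibliography}

\end{document}
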